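\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem*{notation*}{Notation}
\newtheorem*{example*}{$\bullet$}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\p{\mathfrak p}
\def\ft{\mathfrak t}
\def\eps{\varepsilon}
\def\Sy{\mathrm S}
\def\Alt{\mathrm A}
\def\Di{\mathrm D}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Span}{Span}
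\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{Computing Galois groups through their linear spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, under GRH, a quantum computer can find in polynomial time the
linear span modulo $\ell$ of the Galois group of any integer polynomial, acting
on tuples of its roots. We deduce quantum polynomial-time algorithms for the
Galois group itself, its Frobenius elements and isomorphisms of splitting fields,
whenever adjoining a bounded number of roots breaks the polynomial into factors
of bounded degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sintro}

Let $f\in\Z[x]$ be monic and separable of degree $n$, with splitting field $L$
and Galois group $G$. Reducing $f$ modulo a prime $p$ displays one element
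of~$G$, the Frobenius, as a permutation of the roots in $\bar\F_p$. A second
prime displays a second element, but it permutes a different set. To multiply
the two we need a bijection between these sets that comes from $L$, and we call
such a bijection a {\em matching}. The difficulty is that $|G|$ may be
exponential in $n$, so that $L$ is too large to write down.

T. and V. Dokchitser \cite{DD} study this question when $G$ is known. They find
a matching in about $n!$ operations, and recognise the conjugacy class $C$ of a
Frobenius element by means of a polynomial of degree $|C|$. Whether $G$ itself
can be found in polynomial time is Problem 3.1 in Lenstra's survey \cite{Len}.
It can be found in time polynomial in $|G|$ and the size of $f$ \cite{Lan}, and
there are algorithms that work well in practice \cite{FK}. Solvability \cite{LM}
and nilpotence \cite{AK2} can be tested in polynomial time, without determining
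$G$ or its order. When $G$ is abelian, Arvind and Kurur \cite{AK1} compute it in
randomised polynomial time under GRH. We know of no earlier polynomial-time
algorithm, classical or quantum, even for products of quartics.

For fixed $k$, the orbits of $G$ on $k$-tuples of roots are found by factoring
polynomials. We will use a finer invariant: the $\F_\ell$-linear span of the
permutation matrices by which $G$ acts on $k$-tuples. Here is what it sees in
three cases.

\begin{example*}[Multiquadratic fields]
Let $f=\prod_{i=1}^w(x^2-a_i)$, where $a_1\cdots a_w$ is a square and there are
no other relations between the $a_i$ modulo squares. Then $G$ consists of the
even sign changes. It has the same orbits on $(w-1)$-tuples as the group of all
sign changes. However, the number of signs changed is a sum of entries of the
permutation matrix. So the span modulo 2 tells the two groups apart, with $k=1$.
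\end{example*}

\begin{example*}[Alternating groups]
The groups $\Alt_n$ and $\Sy_n$ have the same orbits on $(n-2)$-tuples. The
number of inversions of a permutation is a linear function of its matrix on
pairs, so the span modulo 2 with $k=2$ determines $\Alt_n$. It replaces the
square root of the discriminant in Serre's trick (see \cite{DD}, \S3).
\end{example*}

\begin{example*}[Dihedral quartics]
Let $f$ be a product of $w$ quartics with group $\Di_8$. The $i$th group has
$\F_2$-valued coordinates $a_i,b_i,z_i$, where $a_i,b_i$ are characters and
$$
  z_i(\sigma\tau)=z_i(\sigma)+z_i(\tau)+a_i(\sigma)b_i(\tau).
$$
Suppose that $\sum a_ib_i$ vanishes on $G$. Then $\sum a_i(\sigma)b_i(\tau)$ is
alternating, so it is the polarisation of a quadratic form $Q$ in the $a_i$ and
$b_i$. Hence $\chi=Q+\sum z_i$ is a character of $G$. Whether $\chi$ is trivial
may depend on all $w$ factors at once, and this time there is no evident product
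formula to decide it. But every term of $\chi$ depends on the images of at most
four roots, so the span modulo 2 with $k=4$ contains the answer.
\end{example*}

Our first result is that these spans can be computed for every polynomial. Write
$\Delta$ for the discriminant of $f$ and $R_p$ for its set of roots in
$\bar\F_p$. Let $\Span_{\ell,k}(p,p')$ be the $\F_\ell$-span of the matrices of
all matchings $R_p\to R_{p'}$, acting on $k$-tuples.

\begin{theorem}
\label{ispan}
Assume GRH. There is a quantum algorithm that, given $f$, an integer $k\ge1$, a
prime $\ell$ and primes $p,p'\nmid\ell\Delta$, finds a basis of
$\Span_{\ell,k}(p,p')$. It runs in time polynomial in the size of $f$, $n^k$,
$\ell$ and $\log pp'$.
\end{theorem}

The proof occupies \S\ref{stwist}--\ref{sspan}. In \S\ref{sgroups} we show that
a permutation group with bounded orbits is determined by its spans on tuples of
bounded length, however many orbits it has. In \S\ref{sgalois} this gives our
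main result.

\begin{theorem}
\label{imain}
Assume GRH, and fix $b\ge0$ and $m\ge2$. There is a quantum polynomial-time
algorithm for the following problem. We are given a monic separable $f\in\Z[x]$
that splits into factors of degree at most $m$ over a field generated by $b$ of
its roots, and primes $p,p'>m$ not dividing $\Delta$. Find
\begin{itemize}
\item[(a)] generators of $G$ as a permutation group on $R_p$, and its order;
\item[(b)] a matching $R_p\to R_{p'}$;
\item[(c)] a Frobenius element at $p'$, as an element of the group in {\rm (a)}.
\end{itemize}
\end{theorem}

The case $b=0$ covers the compositum of any number of fields of degree at
most~$m$. For $b\ge1$ the theorem also covers irreducible polynomials with
exponentially large Galois groups, solvable or not (see \S\ref{sexamples}).

This falls short of a solution to Lenstra's problem. The algorithms are quantum
and assume GRH, and for a general $f$ we obtain only the spans of~$G$. We do not
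treat complex roots or ramified primes, and we make no claim of practicality.
The quantum computer is used only to factor integers and to compute $S$-units in
fields of polynomial degree.

\begin{remark}
The idea behind Theorem \ref{ispan} is that the span $\cA$ of $G$ is an algebra,
and an operation that makes sense on all $\cA$-modules, compatibly with
homomorphisms, must be an element of $\cA$. We build such operations by
prescribing the ramification of a cohomology class at one prime and evaluating
it at another. They are defined on all modules, including those we cannot
compute with, while on the permutation module they can be read off from
$S$-units.

For this to work a Selmer group has to vanish. Killing Selmer groups with primes
supplied by the Chebotarev theorem is a standard device, which we take from
Wiles \cite{Wil} and Mazur--Rubin \cite{MR}. Etienne \cite{Eti} uses $S$-units
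and permutation modules to compute Selmer groups when the Galois group is given;
we go in the opposite direction. The orbit-by-orbit search in \S\ref{sgalois} is
modelled on the algorithm of Babai and Furst--Hopcroft--Luks \cite{FHL} for
graphs with bounded colour classes.
\end{remark}

\begin{notation*}
The following symbols keep their meaning in \S\ref{stwist}--\ref{sspan} and
\S\ref{sapp}.

\smallskip\noindent
\begin{tabular}{ll}
$\Omega$, $d$ & the set of $k$-tuples of roots of $f$ in $\bar\Q$, and its size $n^k$\\
$\F$ & a finite field of characteristic $\ell$, chosen in \S\ref{sselmer}\\
$V$ & the permutation module $\F^\Omega$\\
$\cA$ & the image of $\F[G]$ in $\End V$\\
$M^\vee$ & the $\F$-linear dual of $M$\\
$F,g,N,\Theta$ & see Notation \ref{aux}\\
$X(M)$, $X^*(M)$ & see Definition \ref{defX}.
\end{tabular}
\smallskip

Formally, a matching is a bijection $r'\circ r^{-1}:R_p\to R_{p'}$, where $r$ and
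$r'$ are the maps on roots induced by ring homomorphisms $\cO_L\to\bar\F_p$ and
$\cO_L\to\bar\F_{p'}$. Any two matchings differ by an element of $G$, and for
$p=p'$ they form a copy of~$G$. We represent $\bar\F_p$ by a compatible system
of finite fields, constructing only those that we use.

GRH is the Riemann hypothesis for Dedekind zeta functions. Our algorithms may
fail with probability at most $1/3$. In the proof of Theorem \ref{ispan} we
assume $n\ge2$, and `polynomial' means polynomial in the parameters listed
there. A {\em module} is then a finite-dimensional $\cA$-module. Since $V$ is
faithful, every simple module is one of its composition factors.
\end{notation*}

\section{An auxiliary twist}
\label{stwist}

We begin by twisting all modules so that their local cohomology vanishes at the
bad primes away from $\ell$, and is easy to describe at many other primes. Let
$\ell^\nu$ be the least power of $\ell$ that is at least $d$, and put
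$$
  e_j=j\,\ell^\nu(\ell-1),\qquad j=1,\dots,d.
$$

\begin{lemma}
\label{idem}
Let $\phi\in G$. Then $\phi^{e_j}$ has order prime to $\ell$, so the average of
its powers is an idempotent $\eps_j=\eps_j(\phi)\in\cA$. The elements
$\eta_j=\eps_j\prod_{i<j}(1-\eps_i)$ satisfy $\eta_1+\dots+\eta_d=1$.
\end{lemma}

\begin{proof}
The cycles of $\phi$ on $\Omega$ have length at most $d$, which gives the first
claim. On a cycle of length $j$ the idempotent $\eps_j$ is the identity. Hence
$1-\sum\eta_j=\prod(1-\eps_j)=0$.
\end{proof}

\begin{notation}
\label{aux}
Let $q$ be the least prime not dividing $2\ell pp'\Delta$. Choose $\delta<0$ with
$\delta\equiv1\bmod 8\ell pp'$ and $\delta\equiv q\bmod q^2$, and put
$F=\Q(\sqrt\delta)$. In $F$ we have $(\ell)=\lambda\bar\lambda$, and $p$ and $p'$
split. Fix primes $\p|p$ and $\p'|p'$.

Choose a prime $N$ between $3\sum e_j$ and $6\sum e_j$; thus $N>n$ and $N>\ell$.
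Let $q'$ be the least prime not dividing $\ell pp'\Delta\delta$. Choose a monic
$g\in\Z[y]$ of degree $N$ such that
\begin{itemize}
\item $g$ is irreducible modulo every prime dividing $\ell\Delta\delta$;
\item modulo $q'$ its irreducible factors have degrees $2$ and $N-2$;
\item modulo $p$ and $p'$ they have degrees $1,e_1,\dots,e_d$ and $N-1-\sum e_j$.
\end{itemize}
The Chinese remainder theorem provides $\delta$ and $g$ of polynomial size. Write
$\Theta$ for the set of roots of $g$, and put $K_0=LF(\mu_\ell,\Theta)$ and
$\Gamma_0=\Gal(\bar\Q/K_0)$.
\end{notation}

As $F$ ramifies at $q$ and $L$ does not, $\Gal(\bar\Q/F)$ surjects onto $G$. The
Galois group of $g$ contains an $N$-cycle and a transposition, so it is $\Sy_N$.
The fields $\Q(\Theta)$ and $LF(\mu_\ell)$ have coprime discriminants, so by
Minkowski's theorem
\begin{equation}
\label{product}
  \Gal(K_0/F)=\Gal(LF(\mu_\ell)/F)\times\Sy_N .
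\end{equation}

\begin{definition}
\label{defX}
Let $D$ be the space of functions $\Theta\to\F_\ell$ with sum zero. Since
$\ell\nmid N$, it is a direct summand of $\F_\ell^\Theta$, self-dual for the
standard pairing, and absolutely irreducible under $\Sy_N$. For a module $M$ put
$$
  X(M)=M\otimes D\otimes\mu_\ell,\qquad X^*(M)=M^\vee\otimes D,
$$
with tensor products over $\F_\ell$. These Galois modules are Cartier dual.
\end{definition}

\begin{lemma}
\label{vanish}
Let $M$ be a module.
\begin{enumerate}
\item For every place $v|\ell\Delta$ of $F$, we have
$H^0(F_v,X(M))=H^0(F_v,X^*(M))=0$. The space $H^1(F_v,X(M))$ is zero if
$v\nmid\ell$, and has dimension $\dim X(M)$ if $v|\ell$.
\item Restriction to $\Gamma_0$ is injective on $H^1(F,X(M))$ and $H^1(F,X^*(M))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $N$ is odd, $g$ is irreducible over $F_v$. So the decomposition group at
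$v$ in \eqref{product} has an element of order $N$. It acts trivially on $M$ and
$\mu_\ell$, because $N\nmid(\ell-1)|G|$, and has no non-zero fixed vector in $D$.
This proves the first claim. The second follows by local duality and the local
Euler characteristic formula, since $F_v=\Q_\ell$ for $v|\ell$.

(2) We have $H^0(\Alt_N,D)=0$ and
$H^1(\Alt_N,D)\subset\Hom(\Alt_{N-1},\F_\ell)=0$. As $\Alt_N$ is normal in
$\Gal(K_0/F)$, the latter has no $H^1$ on $X(M)$ or $X^*(M)$. Now use
inflation-restriction.
\end{proof}

\begin{definition}
A class $x\in H^1(F,X(M))$ restricts to a Galois-equivariant homomorphism on
$\Gamma_0$. By \eqref{product} and the absolute irreducibility of $D$, its image is
$Z\otimes D\otimes\mu_\ell$ for a $G$-stable $\F_\ell$-subspace $Z\subset M$. The
{\em support} $\supp x$ is the $\F$-span of $Z$. In the same way a class
$y\in H^1(F,X^*(M))$ has a support in $M^\vee$. Non-zero classes have non-zero
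support, by Lemma \ref{vanish}(2).
\end{definition}

Next we put coordinates on local cohomology. Let $t\nmid\ell\Delta\delta\disc g$
be a prime that splits in $F$ and modulo which $g$ has a root. Fix $\ft|t$ and an
embedding of $\bar\Q$ into $\bar F_\ft=\bar\Q_t$. Let $\Phi$ be a Frobenius element
there, write $\eps_j=\eps_j(\Phi)$, and pick $\theta_0\in\Theta$ fixed by $\Phi$.
For $\psi,\psi'\in D$ we have
$$
  \sum_\theta\psi(\theta)\psi'(\theta)
  =\sum_{\theta\ne\theta_0}\psi(\theta)\bigl(\psi'(\theta)-\psi'(\theta_0)\bigr).
$$
So, by Shapiro's lemma, the maps $\psi\mapsto\psi(\theta)$ and
$\psi'\mapsto\psi'(\theta)-\psi'(\theta_0)$ give dual decompositions
\begin{align*}
  H^1(F_\ft,X(M))&=\textstyle\bigoplus_\theta H^1(K_\theta,M\otimes\mu_\ell),\\
  H^1(F_\ft,X^*(M))&=\textstyle\bigoplus_\theta H^1(K_\theta,M^\vee).
\end{align*}
Here $K_\theta=\Q_t(\theta)$, and $\theta$ runs over representatives of the cycles
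of $\Phi$ on $\Theta\setminus\{\theta_0\}$. We write $x_\theta$ and $y_\theta$ for
the components of classes $x$ and $y$.

Suppose that the cycle of $\theta$ has length $e_j$. Then $\mu_\ell\subset K_\theta$,
and $K_\theta^\times/K_\theta^{\times\ell}$ has a basis consisting of $t$ and a
unit $u$. The summand $(1-\eps_j)M$ and its dual have no invariants over
$K_\theta$, and hence no cohomology. Therefore
$$
  H^1(K_\theta,M\otimes\mu_\ell)=\eps_jM\otimes K_\theta^\times/K_\theta^{\times\ell},
  \qquad
  H^1(K_\theta,M^\vee)=\Hom(K_\theta^\times,\eps_jM^\vee).
$$

\begin{definition}
Define $\partial_\theta x,\,s_\theta x\in\eps_jM$ and
$\partial_\theta y,\,s_\theta y\in\eps_jM^\vee$ by
$$
  x_\theta=\partial_\theta x\otimes t+s_\theta x\otimes u,\qquad
  \partial_\theta y=y_\theta(u),\qquad s_\theta y=y_\theta(t).
$$
\end{definition}

These maps commute with homomorphisms of modules. The {\em residue}
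$\partial_\theta$ records the restriction of the component to inertia. As inertia
lies in $\Gamma_0$, the residues of a global class lie in its support. If the
residue is zero, then $s_\theta$ is, up to a non-zero scalar, $\eps_j$ applied to
the value of the component at $\Phi^{e_j}$. With a suitable global choice of sign,
the local Tate pairing is
\begin{equation}
\label{pairing}
  \langle x_\theta,y_\theta\rangle
  =\langle\partial_\theta x,s_\theta y\rangle+\langle s_\theta x,\partial_\theta y\rangle .
\end{equation}

\begin{definition}
\label{datum}
An {\em auxiliary prime} is a tuple $\tau=(\ft,\theta_0,\theta_1,\theta_2)$, with
$\ft$ and $\theta_0$ as above, where $\theta_1$ and $\theta_2$ lie in two different
cycles of the same length $e_j$. A {\em random} auxiliary prime is obtained by
making the following choices uniformly, in order. Choose $j\in\{1,\dots,d\}$. Choose
$t\in[2^B,2^{B+1}]$ among the primes for which such a tuple exists, excluding
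$p$, $p'$ and those already used. Then choose $\ft,\theta_0,\theta_1,\theta_2$.
The number $B$ is polynomial, and is specified in Lemma \ref{cheb}.
\end{definition}

\section{Killing the Selmer group}
\label{sselmer}

\begin{definition}
Suppose we have a list of auxiliary primes $\tau$, each with a scalar
$\kappa\in\F$. Define local conditions $\cL_v\subset H^1(F_v,X(M))$ as follows.
At $\lambda$ take the whole space, and at $\bar\lambda$ take zero. At an auxiliary
prime in the list, require that all components other than $x_{\theta_1}$ are
unramified and that
$$
  \partial_{\theta_1}x=\kappa\,s_{\theta_2}x .
$$
At all other places take the unramified classes. Write $\Sel(M)\subset H^1(F,X(M))$
for the resulting Selmer group, and $\Sel^*(M)\subset H^1(F,X^*(M))$ for the one
defined by the orthogonal complements $\cL_v^\perp$.
\end{definition}

We use three standard facts from global duality (\cite{NSW}, Ch.~VIII;
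\cite{MR}, \S2.3). The first is the reciprocity law: the local pairings of two
global classes sum to zero. The second is the Poitou--Tate exact sequence
\begin{equation}
\label{PT}
  0\to\Sel(M)\to H^1(F,X(M))\to\bigoplus_v\frac{H^1(F_v,X(M))}{\cL_v}\to\Sel^*(M)^\vee,
\end{equation}
and its analogue with $X$ and $X^*$ interchanged. The third is the Greenberg--Wiles
formula. Since $X(M)$ and $X^*(M)$ have no global invariants, it reads
\begin{equation}
\label{GW}
  \dim\Sel(M)-\dim\Sel^*(M)=\sum_v\bigl(\dim\cL_v-\dim H^0(F_v,X(M))\bigr).
\end{equation}

By Shapiro's lemma and Kummer theory, $H^1(F,X(V))$ is a direct summand of
$E^\times\otimes\F$, where $E$ is the \'etale algebra
$$
  E=F[x_1,\dots,x_k,y]/(f(x_1),\dots,f(x_k),g(y)).
$$
Its degree and the logarithm of its discriminant are polynomial.

\begin{lemma}
\label{selmer}
\begin{enumerate}
\item For every module $M$, $\dim\Sel(M)=\dim\Sel^*(M)$.
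\item If $\Sel(M)=0$ for all simple modules, then $\Sel(M)=0$ for all modules.
\item For the empty list and simple $M$, we have $\dim\Sel(M)\le h$, where $h\ge 1$ is
polynomial and does not depend on $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In \eqref{GW} the complex place contributes $-\dim X(M)$. By
Lemma~\ref{vanish}(1), $\lambda$ contributes $\dim X(M)$ and $\bar\lambda$
contributes 0. An unramified condition contributes 0. So does the condition at an
auxiliary prime, which is the graph of a linear map on the unramified subspace.

(2) Take an exact sequence $0\to M'\to M\to M''\to0$ with $\Sel(M')=\Sel(M'')=0$.
Any $x\in\Sel(M)$ comes from some $x'\in H^1(F,X(M'))$, and it suffices to see that
$x'$ satisfies the local conditions. There is nothing to check at $\lambda$, or at
$v|\Delta$ with $v\nmid\ell$. At $\bar\lambda$ the map on local $H^1$ is injective,
because $X(M'')$ has no invariants. At $v\nmid\ell\Delta$ the inertia group $I$ acts
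trivially on $M$, so
$$
  H^1(I,X(M'))=M'\otimes H^1(I,D\otimes\mu_\ell)
$$
injects into $H^1(I,X(M))$. Thus $x'$, or any one of its components, is unramified
whenever this holds for $x$. Finally, the equation
$\partial_{\theta_1}x'=\kappa s_{\theta_2}x'$ in $M'$ can be checked in $M$.

(3) Let $S$ be the set of places dividing $\ell\Delta\disc g$ or $\infty$, and let
$h^i(M)$ be the dimension of $H^i(G_{F,S},X(M))$. We have $h^0=0$, so
$h^1(M')\le h^1(V)$ for $M'\subset V$. The global Euler characteristic formula
gives $h^2\le h^1$. Hence, for $M''\subset M'\subset V$,
$$
  h^1(M'/M'')\le h^1(M')+h^2(M'')\le2h^1(V).
$$
Now $h^1(V)$ is at most the number of generators of the $S$-unit group of $E$ plus
that of its class group. This is polynomial, since the class number of a number
field is bounded by a fixed power of its discriminant.
\end{proof}

We now set $r=800d^2h$, and let $\F$ be the smallest field of characteristic $\ell$
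with at least $100rd^2$ elements.

\begin{proposition}
\label{kill}
Take a list of $r$ random auxiliary primes, with independent uniform scalars
$\kappa\in\F$. With probability at least $0.98$, we have $\Sel(M)=\Sel^*(M)=0$ for
every module $M$.
\end{proposition}

\begin{proof}
Consider the effect of appending one pair $(\tau,\kappa)$ on the Selmer group of a
simple module $M$. Let $W$ be the space of global classes that satisfy the old
conditions, except that $x_{\theta_1}$ may be ramified. We have two maps
$$
  \partial=\partial_{\theta_1},\ \ s=s_{\theta_2}:\ W\longrightarrow\eps_jM .
$$
The old Selmer group is $\ker\partial$ and the new one is $\ker(\partial-\kappa s)$.

Let $\rho$ be the rank of $\partial$. Some $\rho\times\rho$ minor of
$\partial-\kappa s$ is a non-zero polynomial in~$\kappa$. If $s(\ker\partial)$ is not
contained in the image of $\partial$, then in suitable bases some minor of size
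$\rho+1$ has non-zero linear term; in this case call $\tau$ {\em useful} for $M$.
These minors have degree at most $d$. So, apart from at most $d$ exceptional values
of $\kappa$, the dimension of $\Sel(M)$ does not grow, and it drops if $\tau$ is
useful.

Suppose the old $\Sel(M)$ is non-zero. Before choosing $\tau$, pick non-zero
$x\in\Sel(M)$ and $y\in\Sel^*(M)$, using Lemma \ref{selmer}(1). Their supports are
$M$ and $M^\vee$. By Lemma \ref{cheb}, with probability at least $1/(8d)$ we have
$$
  \langle s_{\theta_2}x,s_{\theta_1}y\rangle\ne0 .
$$
On the other hand, reciprocity and \eqref{pairing} give
$\langle\partial z,s_{\theta_1}y\rangle=0$ for all $z\in W$. So $sx$ is not in the
image of $\partial$, and $\tau$ is useful.

There are at most $d$ simple modules. So the probability that any of the $r$ scalars
is exceptional is at most $rd^2/|\F|\le0.01$. The Selmer dimensions of the simple
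modules initially add up to at most $dh$. The expected number of steps until either
they all vanish or $dh$ useful primes have occurred is at most $8d^2h$. By Markov's
inequality this takes more than $r$ steps with probability at most $0.01$. Now apply
Lemma \ref{selmer}(1,2).
\end{proof}

\section{Transport between primes}
\label{stransport}

Fix a list for which all the Selmer groups vanish. By \eqref{PT}, any element of
$\bigoplus_vH^1(F_v,X(M))/\cL_v$ then comes from a {\em unique} global class, and
similarly for $X^*(M)$.

Fix embeddings of $\bar\Q$ at $\p$ and $\p'$. By the choice of $g$, the Frobenius
at $\p$ has a fixed point on $\Theta$, a cycle of length $e_j$ for each $j$, and one
more cycle. Choose $\vartheta_j$ in the cycle of length $e_j$, and let $\eta_j$ be
the elements that Lemma \ref{idem} attaches to this Frobenius. Define
$\vartheta'_j$ and $\eta'_j$ at $\p'$ in the same way.

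\begin{definition}
\label{defT}
Let $\tau$ be a further auxiliary prime, which we do not add to the list, and let
$a\in M$.
\begin{itemize}
\item Let $x_a\in H^1(F,X(M))$ be the class that satisfies the local conditions away
from $\p$, has $\partial_{\vartheta_j}x_a=\eta_ja$ for all $j$, and whose remaining
component at $\p$ is unramified.
\item Let $z_a\in H^1(F,X(M))$ be the class that satisfies the local conditions away
from $\ft$, has $\partial_{\theta_1}z_a=s_{\theta_2}x_a$, and whose remaining
components at $\ft$ are unramified.
\end{itemize}
The {\em transport} through $\tau$ is the linear map
$$
  T_\tau:M\longrightarrow M,\qquad
  T_\tau(a)=\sum_{j=1}^d\eta'_j\,s_{\vartheta'_j}z_a .
$$
\end{definition}

\begin{lemma}
\label{natural}
The transport $T_\tau:V\to V$ lies in $\cA$.
\end{lemma}

\begin{proof}
Homomorphisms of modules preserve the local conditions and commute with $\partial$,
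$s$, $\eta_j$ and $\eta'_j$. By the uniqueness of $x_a$ and $z_a$, they commute with
$T_\tau$. Let $A=T_\tau(1)$, computed in the module $\cA$. For $a\in V$, the
homomorphism $\cA\to V$ with $1\mapsto a$ shows that $T_\tau(a)=Aa$.
\end{proof}

\begin{proposition}
\label{spans}
With probability at least $0.99$, the transports $V\to V$ through $800d^3$ random
auxiliary primes span $\cA$.
\end{proposition}

\begin{proof}
Let $\xi$ be a linear form on $\End V$ that is non-zero on $\cA$. We claim that
$\xi(T_\tau)\ne0$ with probability at least $1/(8d)$. Given this, each new transport
enlarges a proper subspace of $\cA$ with at least that probability. As
$\dim\cA\le d^2$, the result follows from Markov's inequality.

For $a^*\in V^\vee$, let $y_{a^*}\in H^1(F,X^*(V))$ be the class that satisfies the
dual conditions away from $\p'$, has
$\partial_{\vartheta'_j}y_{a^*}=a^*\circ\eta'_j$ for all $j$, and whose remaining
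component at $\p'$ is unramified. Only $\ft$ and $\p'$ contribute to the reciprocity
law for $z_a$ and $y_{a^*}$. By \eqref{pairing} it says that
\begin{equation}
\label{recip}
  \langle T_\tau a,a^*\rangle=-\langle s_{\theta_2}x_a,\,s_{\theta_1}y_{a^*}\rangle .
\end{equation}

Take dual bases $(a_i)$ of $V$ and $(a_i^*)$ of $V^\vee$, and write
$\xi(T)=\sum\xi_{ii'}\langle Ta_i,a^*_{i'}\rangle$. Put
$$
  x=(x_{a_i})_i\in H^1(F,X(V^d)),\qquad y=(y_{a_i^*})_i\in H^1(F,X^*(V^d)).
$$
These classes do not depend on $\tau$. The bilinear form
$\beta((v_i),(v_i^*))=\sum\xi_{ii'}\langle v_i,v^*_{i'}\rangle$ is $G$-invariant, and
\eqref{recip} gives $\xi(T_\tau)=-\beta(s_{\theta_2}x,s_{\theta_1}y)$.

The support of $x$ contains its residues $(\eta_ja_i)_i$. Hence it contains their sum
$(a_i)_i$, and so $(Aa_i)_i$ for every $A\in\cA$. Likewise $\supp y$ contains
$(a_i^*)_i$. On this pair $\beta$ takes the value $\xi(A)$, which is non-zero for
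some $A$. The claim now follows from Lemma \ref{cheb}.
\end{proof}

\section{Computing the span}
\label{sspan}

Modules other than $V$ were needed only for the proofs. To evaluate $T_\tau$ on
$V$ we use the following result.

\begin{theorem}[Biasse--Song \cite{BS}, Thm.~1; see also \cite{BF}]
\label{sunits}
Given a number field $K$ with its ring of integers and a finite set $S$ of primes,
a quantum algorithm finds generators of the $S$-unit group in compact
representation. It runs in time polynomial in $[K:\Q]$, $\log|\disc K|$, $|S|$ and
the logarithms of the norms of the primes in $S$.
\end{theorem}

A compact representation is a product of powers of explicit elements of polynomial
size. We only need the exponents modulo $\ell$.

\begin{proof}[Proof of Theorem \ref{ispan}]
Construct $F$ and $g$, factoring $\Delta$, $\delta$ and $\disc g$ by Shor's algorithm
\cite{Sho}. Draw the list of Proposition \ref{kill} and the further auxiliary primes
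of Proposition \ref{spans}; this takes polynomial time by Lemma \ref{cheb}. Assume
that the conclusions of both propositions hold.

Split $E$ into fields. As the prime factors of the discriminant are known, their rings
of integers can be computed in polynomial time \cite{BL}. Let $S$ consist of the primes
dividing $\ell pp'\Delta\delta\disc g$, the primes $t$ that we have drawn, and all
primes up to $12\log^2|\disc E|$. Under GRH, the class group of a number field $K$ is
generated by the primes of norm at most $12\log^2|\disc K|$ \cite{Bac}. So the
$S$-class group of $E$ is trivial, and a class in $E^\times\otimes\F$ that is unramified
outside $S$ lies in $\cO_{E,S}^\times\otimes\F$.

Compute generators of $\cO_{E,S}^\times$ by Theorem \ref{sunits}. Let $E_0\subset E$ be
generated over $F$ by $x_1,\dots,x_k$. The map
$\alpha\mapsto\alpha^N/\mathrm{Norm}_{E/E_0}\alpha$ is $N$ times the projection onto
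$H^1(F,X(V))$. Applying it to the generators, we get a spanning set for the classes in
$H^1(F,X(V))$ that are unramified outside $S$. These include all the $x_a$ and $z_a$.

The local data of an element $\alpha\in E^\times$ are computed as follows.
\begin{itemize}
\item At $v\nmid\ell$, the restriction of the class to inertia is given by the
valuations of $\alpha$, modulo $\ell$, at the primes of $E$ above $v$. The same holds
for each component.
\item Let $\theta$ lie in a cycle of length $e_j$ at $\ft$ (possibly $\p$ or $\p'$), and
let $\omega\in\Omega$. The value $\alpha(\omega,\theta)$ lies in an unramified extension of
$K_\theta$ of degree at most $d$ and prime to $\ell$. Up to $\ell$th powers it equals
$$
  t^{(\partial_\theta\alpha)(\omega)}\,u^{(s_\theta\alpha)(\omega)} .
$$
So $\partial_\theta\alpha$ and $s_\theta\alpha$ are found, as functions on $k$-tuples of
roots modulo $t$, from valuations and $\ell$th power residue symbols.
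\item At a prime $w$ of $E$ above $\bar\lambda$, the class of $\alpha$ is determined by its
valuation and by its unit part modulo $\ell^3$. Raising the unit part to the power
$\mathrm{Norm}(w)-1$, which is prime to $\ell$, moves it into the $\ell$-group
$(1+w)/(1+\ell^3\cO_w)$. Discrete logarithms there take polynomial time
(\cite{Coh}, \S4.2).
\end{itemize}

Thus $x_a$ and $z_a$ are found by solving systems of linear equations over $\F$ of
polynomial size. By uniqueness it does not matter which solution is taken. We obtain each
$T_\tau$ as a matrix from the $k$-tuples in $R_p$ to the $k$-tuples in $R_{p'}$. The
embeddings at $\p$ and $\p'$ identify both sets with $\Omega$, and the matchings with $G$.
So these matrices span $\Span_{\ell,k}(p,p')\otimes\F$. The reduced echelon basis of this
space has entries in $\F_\ell$, and it is our output.
\end{proof}

Since the output is canonical, repeating the algorithm and taking a majority makes the
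probability of failure as small as we like.

\section{Recognising a group from its spans}
\label{sgroups}

This section is pure group theory, and does not use the notation of the previous ones.
Its aim is the following result.

\begin{theorem}
\label{closed}
For every $m\ge2$ there is a $k=k(m)$ with the following property. Let $G$ be a
permutation group on a finite set $\Sigma$, with all orbits of size at most $m$, and let
$\sigma$ be a permutation of $\Sigma$. If the matrix of $\sigma$ on $\Sigma^k$ lies in the
$\F_\ell$-span of $G$ for every prime $\ell\le m$, then $\sigma\in G$.
\end{theorem}

\begin{definition}
A {\em $B$-bounded group} is a finite group $H$ with a finite family of normal subgroups
$K_i$, of index at most $B$ and with trivial intersection. For a set $S$ of indices put
$K_S=\bigcap_{i\in S}K_i$. Let $\cP_c$ be the span of the functions $H\to\F_\ell$ that
factor through some $H/K_S$ with $|S|\le c$. A finite $\F_\ell[H]$-module has
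{\em level $c$} if its matrix coefficients lie in $\cP_c$.
\end{definition}

Modules of level $c$ are closed under sums, subquotients and duals, and levels add under
tensor products. The space $\cP_c$, with $H$ acting by right translation, has level $c$.
Conversely, a module of level $c$ embeds in a power of $\cP_c$. So it is a subquotient of a
sum of regular representations $\F_\ell[H/K_S]$ with $|S|\le c$, each of dimension at most
$B^c$.

\begin{proposition}
\label{level}
For all $\ell,B,c,r$ there is a $c'$ with the following property. If a module over a
$B$-bounded group has a filtration of length $r$ with quotients of level~$c$, then it has
level $c'$.
\end{proposition}

\begin{proof}
Let $T_1,\dots,T_s$ be finite simple groups. For a finite group $Q$ put $Q_0=Q$, and let
$Q_a$ be the smallest normal subgroup of $Q_{a-1}$ whose quotient is a power of $T_a$.
Surjective homomorphisms map each $Q_a$ onto the corresponding subgroup. Say that $Q$ has
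{\em type} $(T_1,\dots,T_s)$ if $Q_s=1$. All groups of order at most $B$ have a common
type: list the simple groups of order at most $B$, and repeat the list $B$ times.

So it suffices to prove the statement, for all $B$, $c$ and $r$, when all the $H/K_i$ have
a given type. We use induction on $s$, the case $s=0$ being trivial. By iterating, we may
assume that $r=2$. Let $U$ be an extension of two modules of level $c$. Below, `bounded'
means bounded in terms of $\ell,B,c$ and the type.

Put $T=T_s$ and $N_i=(H/K_i)_{s-1}$, which is a power of $T$. Let $N$ be the normal
subgroup of $H$ consisting of the elements that map into every $N_i$. It contains
$H_{s-1}$, so it surjects onto every $N_i$. Being a subdirect product of copies of $T$, it
is itself a power of $T$.

\smallskip\noindent
{\em Step 1. For some bounded $c_1\ge1$, the $N$-homomorphisms $U\to\cP_{c_1}$ separate the
points of $U$.}

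Suppose that $T$ is cyclic of order different from $\ell$. Then $U$ is semisimple as an
$N$-module. Each simple summand is trivial on some $N\cap K_S$ with $|S|\le c$. So it embeds
$N$-equivariantly in the space of functions on $H/K_S$, which lies in $\cP_c$.

In the other cases we construct a map $\rho:H\to N$ with $\rho(xn)=\rho(x)n$ for $n\in N$,
such that $x\mapsto\langle\rho(x)u,u^*\rangle$ lies in $\cP_{c_1}$ for all $u\in U$ and
$u^*\in U^\vee$. For fixed $u^*$ this defines an $N$-homomorphism $U\to\cP_{c_1}$, and these
homomorphisms separate points. Choose coset representatives for $N_i$ in $H/K_i$, and write
the image of $x$ as a representative times $\rho_i(x)\in N_i$. We take
$\rho=\pi\circ(\rho_i)_i$, where $\pi:\prod N_i\to N$ is a homomorphism that is the
identity on $N$.

If $T$ has order $\ell$, take any linear projection $\pi$. Every linear coordinate of
$\rho(x)$ then lies in $\cP_1$. The augmentation ideal of an $\ell$-group of order $e$ has
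vanishing $e$th power, so the $2B^c$th power of the augmentation ideal of $N$ kills $U$.
Hence the matrix coefficients of $U$ are polynomials on $N$ of degree less than $2B^c$, and
we may take $c_1=2B^c$.

If $T$ is non-abelian, each simple factor of $N$ maps isomorphically onto a simple factor of
some $N_i$. So we may choose $\pi$ such that each coordinate of $\rho(x)$ depends only on one
$xK_i$. If $|S|\le c$, then $K_S$ contains all but at most $cB$ of the simple factors of $N$.
Therefore a product $\prod(n_a-1)$, with the $n_a$ in distinct simple factors, kills all
modules of level $c$ if it has more than $cB$ terms. It kills $U$ if it has more than $2cB+1$
terms. Expanding $n=\prod(1+(n_a-1))$, we see that the matrix coefficients of $U$ on $N$ are
sums of functions of at most $c_1=2cB+1$ coordinates.

\smallskip\noindent
{\em Step 2. Descent to $H/N$.}

Let $W=\Hom_N(U,\cP_{c_1})$. It is an $H$-module on which $N$ acts trivially. By Step~1,
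evaluation is an injective $H$-homomorphism
$$
  U\longrightarrow W^\vee\otimes\cP_{c_1}.
$$
So it remains to bound the level of $W$. Put $c_2=c+c_1$. Make $H/N$ into a $B^{c_2}$-bounded
group by means of the subgroups $NK_S/N$ with $|S|\le c_2$. Their intersection is trivial,
because $\bigcap NK_i=N$. The quotients $H/NK_S$ have type $(T_1,\dots,T_{s-1})$, because
$N\supset H_{s-1}$.

As a submodule of $U^\vee\otimes\cP_{c_1}$, the module $W$ is an extension of two $H$-modules
of level $c_2$. So it has a filtration of length at most $2B^{c_2}$ with semisimple quotients.
Each simple summand is trivial on $N$ and on some $K_S$ with $|S|\le c_2$. Hence these
quotients have level 1 for $H/N$. By induction $W$ has bounded level $c_3$ for $H/N$, and so
level $c_2c_3$ for $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Let $c'\ge2$ satisfy Proposition \ref{level} for $B=m!$, $c=1$, $r=2$ and all $\ell\le m$, and
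put $k=mc'$. Let $H=\langle G,\sigma\rangle$. Each span of $G$ is an algebra, so it contains
the matrices of all elements of $H$. In particular $H$ has the same orbits as $G$. The kernels
$K_i$ of its actions on the orbits make it an $m!$-bounded group.

For $1\le|S|\le c'$, the set $H/K_S$ is an orbit on $\Sigma^k$. Hence for every $h\in H$ and
$\ell\le m$ there are $a_g\in\F_\ell$ such that
\begin{equation}
\label{comb}
  h=\sum_{g\in G}a_g\,g\quad\text{on every module of level }c'.
\end{equation}
The trivial module shows that $\sum a_g=1$.

Suppose $G\ne H$. Choose a maximal subgroup $H'$ of $H$ containing $G$, and let $C$ be its core,
so that $H/C$ is a primitive group on $H/H'$. Note that every chief factor of $H$ is centralised
by some $K_i$. This follows from the Jordan--H\"older theorem applied to the series
$H\supset K_1\supset K_1\cap K_2\supset\cdots$.

Suppose first that $H/C$ has an abelian minimal normal subgroup $A$. It is an $\F_\ell$-vector
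space for some $\ell\le m$, and has level 1. The set $H/H'$ is an affine space under $A$, on which
$H$ acts by affine maps. This gives an extension $U$ of the trivial module by $A$, with a vector
whose stabiliser is $H'$. By Proposition \ref{level}, $U$ has level $c'$. So \eqref{comb} shows
that all of $H$ fixes this vector, a contradiction.

Otherwise $H/C$ has at most two minimal normal subgroups, and their product has trivial centraliser
(\cite{DM}, \S4.3). Hence $K_S\subset C$ for some $S$ with $|S|\le2$. Applying \eqref{comb} to
$\F_2[H/K_S]$ gives $H=GK_S\subset H'$, again a contradiction.
\end{proof}

\begin{remark}
The number $k(m)$ produced by this proof grows very quickly with $m$. This is the only reason for
the restriction on $f$ in Theorem \ref{imain} that involves more than the search in \S\ref{sgalois}:
the arithmetic in \S\ref{stwist}--\ref{sspan} applies to every Galois group.
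\end{remark}

\section{Galois groups and Frobenius elements}
\label{sgalois}

\begin{proof}[Proof of Theorem \ref{imain}]
Let $k=k(m)$. By Theorem \ref{ispan}, compute $\Span_{\ell,b+k}(p,p')$ and $\Span_{\ell,b+k}(p,p)$
for all primes $\ell\le m$. The rest of the algorithm is classical and deterministic.

For tuples $\alpha\in R_p^b$ and $\alpha'\in R_{p'}^b$, consider the block of a matrix formed by the
columns that begin with $\alpha$ and the rows that begin with $\alpha'$. For a matching that sends
$\alpha$ to $\alpha'$ this block is its matrix on $k$-tuples, and for any other matching it is zero.
So we know the spans of the matchings that send $\alpha$ to $\alpha'$. Their non-zero entries tell us
whether there are such matchings, and where they can send each root.

Taking $p'=p$ and $\alpha'=\alpha$, we find the orbits of the stabiliser $G_\alpha$. By trying all
$\alpha$, find one for which these orbits $O_1,\dots,O_w$ have size at most $m$. Put
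$\Sigma_i=O_1\cup\dots\cup O_i$. Now let $\alpha'$ be the image of $\alpha$ under some matching
$\sigma_0$. We do not know $\sigma_0$, but we do know the sets $\sigma_0(O_i)$.

Apply Theorem \ref{closed} to the action of $G_\alpha$ on $\Sigma_i$ and to $\sigma_0^{-1}\sigma$, where
$\sigma:\Sigma_i\to\sigma_0(\Sigma_i)$ is any bijection. It shows that $\sigma$ extends to a matching
with $\alpha\mapsto\alpha'$ if and only if, for all $\ell\le m$, its matrix on $k$-tuples lies in the
restriction of our span to $\Sigma_i^k$. This is a linear algebra test. If $\sigma$ passes, we can extend
it to $\Sigma_{i+1}$ by testing at most $m!$ candidates, and eventually to a matching. Starting from the
empty map, we get (b).

For (a), take $p'=p$. Find in this way one element of $G$ for every possible image of $\alpha$. Next, for
every $i$, test each permutation of $\Sigma_i$ that is the identity on $\Sigma_{i-1}$, with
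$\alpha'=\alpha$, and extend those that pass. This gives coset representatives for each step of the chain
$$
  G\ \supset\ G_\alpha\ \supset\ G_{\alpha,\Sigma_1}\ \supset\ \cdots\ \supset\ G_{\alpha,\Sigma_w}=1
$$
of pointwise stabilisers. They generate $G$, and their numbers multiply to $|G|$.

For (c), take $\sigma^{-1}\circ(x\mapsto x^{p'})\circ\sigma$, where $\sigma$ is the matching found in (b).
\end{proof}

\section{Examples}
\label{sexamples}

\begin{example}[Composita]
Let $f$ be a product of any number of polynomials of degree at most $m$. Theorem \ref{imain} with $b=0$
gives the degree and the Galois group of the compositum of their splitting fields. By comparing degrees we
can also decide whether a further such polynomial splits in this compositum, and whether two such composita
are equal or linearly disjoint. This includes the dihedral quartics of \S\ref{sintro}.
\end{example}

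\begin{example}[Irreducible polynomials]
Let $f=f_1(f_2(x))$ with $\deg f_2=m$, and suppose that the splitting field of $f_1$ is generated by $b$ of
its roots. We can take $b=1$ if $f_1$ defines a Galois extension, and $b=2$ if it is irreducible and solvable
of prime degree. Adjoining one root of $f$ above each of these splits $f$ into factors of degree $m$. So
Theorem \ref{imain} applies, whichever subgroup of $\Sy_m\wr\Gal(f_1)$ the Galois group is. Its order, and the
sizes of its conjugacy classes, may be exponential in $n$.
\end{example}

\begin{example}[Mod $\ell$ representations]
Let $f$ be arbitrary. The Galois submodules of the mod $\ell$ permutation module on $R_p^k$ are the submodules
for the matrix algebra $\Span_{\ell,k}(p,p)$. Given this algebra, a composition series can be found in
polynomial time \cite{Ron}. A submodule $W$ is carried by every matching to $\Span_{\ell,k}(p,p')\,W$. So
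Theorem \ref{ispan} gives the characteristic polynomial of $\Frob_{p'}$ on each composition factor, with the
factors labelled consistently as $p'$ varies. In this way we get the mod $\ell$ Euler factors of all the
constituents at $p'\nmid\ell\Delta$, without knowing $G$.
\end{example}

\section{Appendix: A lemma on auxiliary primes}
\label{sapp}

We return to the notation of \S\ref{stwist}--\ref{sspan}.

\begin{lemma}
\label{cheb}
Assume GRH. The number $B$ in Definition \ref{datum} can be chosen polynomial and such that the following
hold, as long as at most $r+800d^3$ auxiliary primes have been drawn.
\begin{itemize}
\item[(a)] A random auxiliary prime can be drawn in expected polynomial time.
\item[(b)] Let $M,M'$ be modules of dimension at most $d^2$. Let $x\in H^1(F,X(M))$ and
$y\in H^1(F,X^*(M'))$ be unramified outside $\ell pp'\Delta\disc g$ and the primes already drawn. Let
$\beta:M\times M'^\vee\to\F$ be a $G$-invariant bilinear form that is non-zero on $\supp x\times\supp y$.
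Then for a random auxiliary prime,
$$
  \mathrm{Prob}\bigl(\beta(s_{\theta_2}x,\,s_{\theta_1}y)\ne0\bigr)\ \ge\ \frac1{8d}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $K_1$ be the fixed field of the kernel of $(x,y)$ on $\Gamma_0$. It is Galois over~$F$, and cocycles
representing $x$ and $y$ factor through $\Gal(K_1/F)$. Since $\beta$ is invariant, the event in (b) does not
depend on the embedding of $\bar\Q$ at $\ft$. It is determined by the Frobenius $\gamma\in\Gal(K_1/F)$ together
with $\theta_0,\theta_1,\theta_2$.

Call $\gamma$ {\em $j$-admissible} if it has a fixed point and at least two cycles of length $e_j$ on $\Theta$.
The cycle type $(1,e_j,e_j,N-1-2e_j)$ shows that these elements have density at least $1/(2N^3)$.

We first show that the probability is at least $1/(4d)$ if $j$ is uniform, $\gamma$ is a uniform $j$-admissible
element, and the $\theta_i$ are then chosen uniformly. By \eqref{product}, the image of $\Gamma_0$ under $(x,y)$
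has the form $Z\otimes D$, for an $\F_\ell$-subspace $Z\subset(M\otimes\mu_\ell)\oplus M'^\vee$. Choose a generator
of $\mu_\ell$, and let $Z_1\subset M$ and $Z_2\subset M'^\vee$ be the projections of $Z$. They are $G$-stable and
span the two supports, so $\beta$ is non-zero on $Z_1\times Z_2$.

Let $\phi$ be the image of $\gamma$ in $G$. By Lemma \ref{idem} there is a $j$ for which $\beta$ is non-zero on
$\eps_j(\phi)Z_1\times Z_2$. By invariance it is then non-zero on $\eps_jZ_1\times\eps_jZ_2$. By \eqref{product},
$\phi$ is independent of the chosen $j$. So the chosen $j$ has this property with probability at least $1/d$.

Condition on such a $j$, on the image of $\gamma$ in $\Gal(K_0/F)$ and on the $\theta_i$. The value
$(x(\gamma),y(\gamma))$ is then uniform in a coset of $Z\otimes D$. Up to non-zero scalars, $s_{\theta_2}x$ and
$s_{\theta_1}y$ are obtained from
$$
  x(\gamma^{e_j})=\sum_{i=0}^{e_j-1}\gamma^ix(\gamma),\qquad
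  y(\gamma^{e_j})=\sum_{i=0}^{e_j-1}\gamma^iy(\gamma)
$$
by applying $\eps_j$ and the linear forms $\psi\mapsto\psi(\theta_2)$ and
$\psi\mapsto\psi(\theta_1)-\psi(\theta_0)$ on $D$, respectively.

Pick $\theta_3$ outside the cycles of $\theta_0,\theta_1,\theta_2$, write $1_\theta$ for the indicator function of
$\theta$, and let $z=(z_1,z_2)\in Z$. Adding $z\otimes(1_{\theta_2}-1_{\theta_3})$ to $(x(\gamma),y(\gamma))$ adds
$\eps_jz_1$ to $s_{\theta_2}x$ and leaves $s_{\theta_1}y$ unchanged. Adding $z\otimes(1_{\theta_1}-1_{\theta_3})$ adds
$\eps_jz_2$ to $s_{\theta_1}y$ and leaves $s_{\theta_2}x$ unchanged. So the distribution of
$(s_{\theta_2}x,s_{\theta_1}y)$ is invariant under translation by $\eps_jZ_1\times\eps_jZ_2$.

On any coset of this group, $\beta$ is non-zero at a quarter or more of the points. Indeed, for at least half of the
values of the second variable it is a non-constant $\F_\ell$-affine function of the first, and such a function is
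non-zero at least half of the time. This gives the bound $1/(4d)$.

It remains to compare with actual primes. Under GRH, the number of primes of $F$ of norm at most $Y$ with Frobenius in
a conjugacy class $C$ of $\Gal(K_1/F)$ is
$$
  \frac{|C|}{[K_1:F]}\Bigl(\Li(Y)+O\bigl(Y^{1/2}(\log|\disc K_1|+[K_1:\Q]\log Y)\bigr)\Bigr),
$$
with an absolute constant (\cite{LO}; \cite{Ser}, Th.~4). We have
$$
  [K_1:\Q]\le2\,\ell\,n!\,N!\,|\F|^{2d^2N},
$$
so $\log[K_1:\Q]$ is polynomial. The field $K_1$ ramifies only at the divisors of $\ell pp'\Delta\delta\disc g$ and at the
primes already drawn. By Hensel's bound (\cite{Ser}, \S1), $\log|\disc K_1|$ is therefore at most $[K_1:\Q]$ times a
polynomial multiple of~$B$. The primes of degree 2 and the excluded primes number $O(2^{B/2})$ plus a polynomial.

Hence, for a large enough polynomial $B$ and each $j$, the Frobenius at a random $\ft$ is within $1/(8d)$ of a uniform
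$j$-admissible element, in total variation distance on conjugacy classes. This proves (b).

The same estimate shows that the eligible $t$ make up a proportion $\gg1/(BN^3)$ of the integers in $[2^B,2^{B+1}]$. They are
recognised by testing for primality, computing a Legendre symbol and factoring $g$ modulo $t$. This proves (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK1} V. Arvind, P. P. Kurur, Upper bounds on the complexity of some Galois theory problems,
Proc. ISAAC 2003; ECCC report TR03-064.

\bibitem{AK2} V. Arvind, P. P. Kurur, A polynomial time nilpotence test for Galois groups and related results,
arXiv:cs/0605050.

\bibitem{Bac} E. Bach, Explicit bounds for primality testing and related problems, Math. Comp. 55 (1990), 355--380.

\bibitem{BS} J.-F. Biasse, F. Song, An efficient quantum algorithm for computing $S$-units and its applications,
arXiv:2510.02280; conference version in Proc. SODA 2016.

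\bibitem{BF} K. de Boer, J. Felderhoff, Quantumly computing $S$-unit groups in quantified polynomial time and space,
preprint, 2025.

\bibitem{BL} J. A. Buchmann, H. W. Lenstra, Jr., Approximating rings of integers of number fields,
J. Th\'eor. Nombres Bordeaux 6 (1994), 221--260.

\bibitem{Coh} H. Cohen, Advanced topics in computational number theory, GTM 193, Springer, 2000.

\bibitem{DM} J. D. Dixon, B. Mortimer, Permutation groups, GTM 163, Springer, 1996.

\bibitem{DD} T. Dokchitser, V. Dokchitser, Identifying Frobenius elements in Galois groups,
Algebra Number Theory 7 (2013), 1325--1352.

\bibitem{Eti} F. Etienne, An algorithm to compute Selmer groups via resolutions by permutations modules,
arXiv:2504.13506.

\bibitem{FK} C. Fieker, J. Kl\"uners, Computation of Galois groups of rational polynomials,
LMS J. Comput. Math. 17 (2014), 141--158.

\bibitem{FHL} M. Furst, J. Hopcroft, E. Luks, Polynomial-time algorithms for permutation groups,
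Proc. FOCS 1980, 36--41.

\bibitem{LO} J. C. Lagarias, A. M. Odlyzko, Effective versions of the Chebotarev density theorem,
in: Algebraic number fields, Academic Press, 1977, 409--464.

\bibitem{Lan} S. Landau, Factoring polynomials over algebraic number fields, SIAM J. Comput. 14 (1985), 184--195.

\bibitem{LM} S. Landau, G. L. Miller, Solvability by radicals is in polynomial time,
J. Comput. System Sci. 30 (1985), 179--208.

\bibitem{Len} H. W. Lenstra, Jr., Algorithms in algebraic number theory, Bull. Amer. Math. Soc. 26 (1992), 211--244.

\bibitem{MR} B. Mazur, K. Rubin, Kolyvagin systems, Mem. Amer. Math. Soc. 168 (2004), no. 799.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, Cohomology of number fields, 2nd ed., Springer, 2008.

\bibitem{Ron} L. R\'onyai, Computing the structure of finite algebras, J. Symbolic Comput. 9 (1990), 355--373.

\bibitem{Ser} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev,
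Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{Sho} P. W. Shor, Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer,
SIAM J. Comput. 26 (1997), 1484--1509.

\bibitem{Wil} A. Wiles, Modular elliptic curves and Fermat's Last Theorem, Ann. of Math. 141 (1995), 443--551.

\end{thebibliography}

\end{document}
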